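\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\B}{\mathbf{B}^0}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\divi}{div}

\title[Grauert--Riemenschneider vanishing via a $\mathbb{P}^1$--bundle]{On Grauert--Riemenschneider vanishing in degree one via a $\mathbb{P}^1$--bundle}
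\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\pi\colon Y\to X$ be a resolution of a scheme of klt type of dimension $d\geq 2$. We give a short proof of the theorem stated by Baudin, Kawakami and R\"osler: $R^{d-1}\pi_*\cO_Y$ vanishes, and so does $R^1\pi_*\omega_Y$ when $X$ is Cohen--Macaulay. Their induction over the exceptional divisors has a gap. We replace it by one comparison of pole orders, using the $\mathbb{P}^1$--bundle attached to a class in $H^1(Y,\omega_Y)$.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the following property of excellent schemes of arbitrary characteristic. Our conventions are collected in Section~\ref{ss:notation}.

\begin{defn}
\emph{Grauert--Riemenschneider vanishing} holds for a variety $X$ if $\omega_Y$ has no higher direct images under any resolution $Y\to X$.
\end{defn}

Every variety of equal characteristic zero has this property \cite{Mur}. In characteristic $p>5$ it is known for klt threefolds \cite{BK}, while in characteristic two it can fail for a terminal threefold that is not Cohen--Macaulay \cite{BBK}. Baudin, Kawakami and R\"osler asked whether it holds for all Cohen--Macaulay klt singularities. We prove the main statement of their paper \cite{BKR}, in the same generality.

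\begin{thm}\label{thm:main}
Let $\pi\colon Y\to X$ be a resolution of a variety of klt type of dimension $d\geq2$.
\begin{enumerate}
\item For $i>0$, the sheaf $R^i\pi_*\cO_Y$ is supported in codimension at least $i+2$. In particular, $R^{d-1}\pi_*\cO_Y=0$.
\item If $X$ is Cohen--Macaulay, then $R^1\pi_*\omega_Y=0$.
\end{enumerate}
\end{thm}

Both parts come from one fact. Suppose that $X$ is local, and that an extension
\[
0\to\omega_Y\to V\to\cO_Y\to0
\]
is split away from the closed fibre. Then the splitting has no poles. Indeed, a pole along a divisor turns suitable sections of $\Sym^mV$ into $m$--canonical forms with a pole of order at least $m-o(m)$, which the klt condition forbids. These sections exist because the divisor $S\cong Y$ in $P=\mathbb{P}(V)$ defined by $V\to\cO_Y$ satisfies $K_P\sim-2S$.

\begin{rem}
\begin{enumerate}
\item The argument in \cite{BKR} removes exceptional divisors one at a time. It is incomplete when some discrepancy is positive, and changing the order of removal does not repair it; see Remark~\ref{rem:gap}. We know of no earlier complete proof in this generality.
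\item Our proof has no such induction, and it obtains part (2) without dualizing the truncations of $R\pi_*\cO_Y$. Its inputs are, however, less elementary than those of \cite{BKR}: we use Kodaira vanishing up to finite covers and, in equal characteristic zero, the known vanishing theorem. Both are stated in Theorem~\ref{thm:input}.
\item The two lemmas of Section~\ref{ss:stable} are variants of known results on $+$--stable sections \cite{BMP,TY,HLS}; we include their proofs. Studying a class in $H^1$ through the associated projective bundle is a familiar device, see for example \cite{Eke}. The proof of Proposition~\ref{prop:sym} borrows from Siu's extension method \cite{Siu} and from the proof of the rationality theorem \cite[Section 3.4]{KM}. Its last step uses the idea behind \cite[Theorem A]{BCL}.
\end{enumerate}
\end{rem}

As in \cite{BKR}, the theorem settles the question for threefolds.

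\begin{cor}\label{cor:three}
If $X$ is a three--dimensional Cohen--Macaulay variety of klt type, then $R\pi_*\cO_Y=\cO_X$ and $R\pi_*\omega_Y=\omega_X$ for every resolution $\pi\colon Y\to X$.
\end{cor}

\section{Preliminaries}

\subsection{Notation and terminology}\label{ss:notation}
We keep the conventions of \cite{BKR}. Thus \emph{varieties} are Noetherian, integral and excellent, and carry a dualizing complex. A \emph{resolution} is a projective birational morphism from a regular variety. The dualizing complex of a scheme projective over $X$ is the upper shriek of that of $X$.

A normal variety $X$ is \emph{of klt type} if $(X,\Delta)$ is klt for some $\Q$--divisor $\Delta\geq0$. We only use that $K_X+\Delta$ is then $\Q$--Cartier and that, on the given resolution,
\begin{equation}\label{eq:klt}
K_Y+\sum_F a_FF=\pi^*(K_X+\Delta)\qquad\text{with all }a_F<1,
\end{equation}
where $F$ runs over the prime divisors of $Y$.

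Line bundles are often written additively. A line bundle is \emph{free along} a closed subset if its global sections generate it at every point of that subset. A $\Q$--Cartier divisor is \emph{effective} if a positive multiple is an effective Cartier divisor.

By the \emph{local setting} we mean the following: $(R,\m)$ is a local ring of dimension $d\geq2$ such that $X=\Spec R$ is a normal variety, $\pi\colon Y\to X$ is a resolution, $A$ is a very ample line bundle on $Y$, and $G\sim-A$ is an effective divisor. Such a $G$ exists because $\pi_*\cO_Y(-A)$ has rank one and $X$ is affine.

For an $R$--scheme $Z$, write $H^i_\m(Z,-)=H^iR\Gamma_\m R\Gamma(Z,-)$ for cohomology with support in the closed fibre. Let $E$ be the injective hull of $R/\m$. If $Z$ is a regular variety of dimension $n$, projective and surjective over $X$, then Grothendieck duality and local duality give
\begin{equation}\label{eq:duality}
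H^{n-i}R\Gamma_\m R\Hom_Z(\cG,\omega_Z)\cong\Hom_R\big(H^i(Z,\cG),E\big)
\end{equation}
for coherent $\cG$, compatibly with long exact sequences.

Finally, $Z^+$ is the normalization of an integral scheme $Z$ in an algebraic closure of its function field. Every $\Q$--Cartier divisor on $Z$ becomes Cartier on $Z^+$.

\begin{thm}\label{thm:input}
In the local setting, the following hold.
\begin{enumerate}
\item If $R/\m$ has characteristic zero, then $H^i(Y,\omega_Y)=0$ for $i>0$.
\item If $R/\m$ has characteristic $p>0$, and $N$ is an ample $\Q$--Cartier divisor on an integral projective $R$--scheme $Z$, then $H^i_\m(Z^+,-N)=0$ for $i<\dim Z$.
\end{enumerate}
\end{thm}

Part (1) is a case of \cite[Theorem B]{Mur}. Part (2) rests on \cite{HH,Bha}. It is \cite[Corollary 3.7]{BMP}, applied to a finite cover of $Z$ on which $N$ is Cartier.

\subsection{Stable sections}\label{ss:stable}
In this subsection we work in the local setting, with $R$ complete of residue characteristic $p>0$. Let $M$ be a line bundle and $\Gamma$ an effective $\Q$--divisor on $Y$. By \eqref{eq:duality} and Matlis duality, sections of $K_Y+M$ are the same as $R$--linear maps $H^d_\m(Y,-M)\to E$. Following \cite{BMP,TY}, let
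\[
\B(\Gamma;M)\subseteq H^0(Y,K_Y+M)
\]
consist of those maps that vanish on the kernel of $H^d_\m(Y,-M)\to H^d_\m(Y^+,\Gamma-M)$. Directly from the definition,
\begin{equation}\label{eq:monotone}
H^0(Y,A)\cdot\B(\Gamma;M)\subseteq\B(\Gamma;M+A),\qquad
\B(\Gamma;M)\subseteq\B(\Gamma';M)\ \text{ if }0\leq\Gamma'\leq\Gamma.
\end{equation}

\begin{lem}\label{lem:generate}
Given $M$, there is a rational $\delta>0$ such that $\B(\delta G;M+kA)$ generates $K_Y+M+kA$ for all $k\gg0$.
\end{lem}

\begin{proof}
By \eqref{eq:monotone} and quasi-compactness, it suffices to find, for each closed point $y$, one pair $(\delta,k)$ that gives generation at $y$. Take $\delta=1/n$ with $n>\ord_yG$. Put $M_k=M+kA$, and let $\cF$ be the direct image on $Y$ of $\cO_{Y^+}(\delta G-M_k)$. The surjection $\cO_Y\to\kappa(y)$ induces a commutative square
\[
\begin{CD}
\Ext^d_Y(\kappa(y),\cO_Y(-M_k)) @>{e}>> H^d_\m(Y,-M_k)\\
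@V{\alpha}VV @VV{\gamma}V\\
\Ext^d_Y(\kappa(y),\cF) @>{\beta}>> H^d_\m(Y,\cF).
\end{CD}
\]
By \eqref{eq:duality}, $e$ is dual to evaluation of sections of $K_Y+M_k$ at $y$. If $\beta\alpha\neq0$, then some map $H^d_\m(Y,-M_k)\to E$ kills $\ker\gamma$ but not the image of $e$, and this is the section we want.

As $\cO_{Y,y}$ is regular of dimension $d$, the Koszul complex identifies $\Ext^d_Y(\kappa(y),-)$ with $-\otimes\kappa(y)$. So $\alpha$ is the map $\kappa(y)\to\cO_{Y,y}^+/\m_y\cO_{Y,y}^+$ sending $1$ to $g^{1/n}$, where $g$ is a local equation of $G$. An extension of the valuation $\ord_y$ is at least $1$ on $\m_y\cO^+_{Y,y}$ and less than $1$ on $g^{1/n}$. Hence $\alpha\neq0$.

The kernel of $\beta$ is a quotient of $H^{d-1}R\Gamma_\m R\Hom_Y(\m_y,\cF)$, where $\m_y$ now denotes the ideal sheaf of $y$. Choose a left resolution of $\m_y$ whose $i$--th term is a finite sum of copies of $\cO_Y(-l_iA)$. The group in question vanishes as soon as
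\[
H^{d-1-i}_\m(Y,\cF(l_iA))=0\qquad\text{for }0\leq i\leq d-1.
\]
For $k\gg0$ the $d$ divisors $M_k-\delta G-l_iA$ are ample, so Theorem~\ref{thm:input}(2) gives these vanishings. Thus $\beta$ is injective.
\end{proof}

\begin{lem}\label{lem:lift}
Let $P$ be a regular variety of dimension $d+1$, projective over $R$, containing $Y$ as a divisor $S$. Let $\mu\colon W\to P$ be a blow--up with centre disjoint from $S$. Let $M$ be a line bundle on $P$, and $\Gamma$ an effective $\Q$--Cartier divisor on $W$ whose support does not contain $S$. If $\mu^*M-\Gamma$ is ample, then every element of $\B(\Gamma|_S;M|_S)$ extends to a section of $K_P+S+M$.
\end{lem}

\begin{proof}
An integral closed subscheme of $W^+$ with image $S$ is a copy of $S^+$. Choosing one gives a commutative square
\[
\begin{CD}
H^d_\m(P,-M) @>>> H^d_\m(S,-M|_S)\\
@VVV @VVV\\
H^d_\m(W^+,\Gamma-\mu^*M) @>>> H^d_\m(S^+,\Gamma|_S-M|_S).
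\end{CD}
\]
The lower left group is zero by Theorem~\ref{thm:input}(2). So every element of $\B(\Gamma|_S;M|_S)$ kills the image of the top map. By \eqref{eq:duality}, the top map is dual to the connecting map $H^0(S,K_S+M|_S)\to H^1(P,K_P+M)$. The element therefore lies in the kernel of the connecting map, and so it extends.
\end{proof}

\section{Proofs of the main results}

\subsection{Extensions by the canonical sheaf}
The next statement needs no klt assumption.

\begin{prop}\label{prop:sym}
In the local setting, let $0\to\omega_Y\to V\to\cO_Y\to0$ be exact. Then there are integers $m,k>0$, with $m/k$ arbitrarily large, such that the image of
\[
H^0\big(Y,\Sym^mV\otimes\cO_Y(kA)\big)\to H^0(Y,kA)
\]
generates $\cO_Y(kA)$.
\end{prop}

\begin{proof}
In residue characteristic zero the sequence splits by Theorem~\ref{thm:input}(1), and any $m,k$ will do. So let the residue characteristic be positive. Since $R$ is excellent, base change to its completion preserves the local setting. By faithful flatness we may thus assume that $R$ is complete.

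Let $P=\Proj_Y\Sym V$ and $\xi=\cO_P(1)$, and let $S\cong Y$ be the section given by $V\to\cO_Y$. We omit pullbacks from $Y$ to $P$ from the notation. The divisor $S$ is the zero locus of $\omega_Y\to\cO_P(1)$, and $\det V\cong\omega_Y$. Hence
\begin{equation}\label{eq:canonical}
\xi|_S\sim0,\qquad S\sim\xi-K_Y,\qquad K_P\sim2K_Y-2\xi\sim-2S.
\end{equation}
The map in the statement is restriction of sections of $kA+m\xi$ to $S$. We must therefore show that
\[
\tau=\sup\{m/k\mid m,k>0\text{ and }kA+m\xi\text{ is free along }S\}
\]
is infinite. We have $\tau>0$, as $A+\varepsilon\xi$ is ample for small $\varepsilon>0$. Suppose that $\tau<\infty$.

By Lemma~\ref{lem:generate} and \eqref{eq:monotone}, there is a rational $\delta>0$ such that, for all large $k$, the systems $\B(\delta G;kA)$ and $\B(\delta G;kA-K_Y)$ have no base points and $(k+\delta)A-2K_Y$ is ample on $Y$. Choose such a $k$ together with an integer $m$ satisfying
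\[
k\tau\leq m<(k+\delta)\tau.
\]
For rational $\tau$ we can arrange $m=k\tau$. For irrational $\tau$ we use the density of its multiples modulo $1$. Set $L=kA+m\xi$.

\medskip
\noindent\emph{Step 1: $L$ and $L-S$ are free along $S$.}
The slope $m/(k+\delta)$ lies strictly between a small $\varepsilon>0$ and a member of the set defining $\tau$. Hence
\[
L-\delta G\sim_\Q(k+\delta)A+m\xi\sim_\Q H+cB,
\]
where $H$ is an ample $\Q$--divisor, $c>0$ is rational, and $B$ is a line bundle free along $S$. Let $\mu\colon W\to P$ be the blow--up of the base ideal of $B$, and let $\cO_W(-\Phi)$ be the inverse image of that ideal. Then $\Phi$ is disjoint from $S$, the bundle $\mu^*B-\Phi$ is globally generated, and $\mu^*H-c'\Phi$ is ample for a small rational $c'>0$. Put
\[
\Gamma=\delta\mu^*G+(c+c')\Phi,\qquad N=\mu^*L-\Gamma.
\]
Then $\Gamma|_S=\delta G$, and $N\sim_\Q(\mu^*H-c'\Phi)+c(\mu^*B-\Phi)$ is ample.

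The divisor $N+2S$ is nef on the closed fibre. Indeed, it is positive on curves not contained in $S$, and its restriction $(k+\delta)A-2K_Y$ to $S$ is ample. So $N+S=\frac12N+\frac12(N+2S)$ is ample on the closed fibre, hence on $W$.

Lemma~\ref{lem:lift} now applies to $M=L$ and to $M=L+S$, whose restrictions to $S$ are $kA$ and $kA-K_Y$. By the choice of $\delta$ and $k$, the bundle $K_P+S+M$ is free along $S$ in both cases. By \eqref{eq:canonical}, these two bundles are $L-S$ and $L$.

\medskip
\noindent\emph{Step 2: $jL-A$ is free along $S$ for $j\gg0$.}
Let $\nu\colon Z\to P$ be the blow--up of the base ideal of $L$, which is an isomorphism near $S$. Write $\nu^*L=L'+\Psi$, where $\Psi$ is the effective divisor cut out by the base ideal. The sections of $L$ generate $L'$ and define a morphism $\varphi\colon Z\to\mathbb{P}^n_R$.

No integral curve $C$ through a closed point $x\in S$ is contracted by $\varphi$. If $C\subseteq S$, this holds because $L|_S$ is ample. Otherwise, multiply the equation of $S$ by a section of $L-S$ that is nonzero at $x$. The product gives a section of $L'$ that vanishes at $x$ but not identically on $C$, so $L'\cdot C>0$.

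Let $\psi\colon Z\to Z_0$ be the first map in the Stein factorization of $\varphi$, so that $L'=\psi^*L_0$ with $L_0$ ample. By Zariski's main theorem \cite[Proposition 4.4.1]{EGA}, $\psi$ is an isomorphism over a neighbourhood of $\psi(S)$. For $j\gg0$ the sheaf $\psi_*\cO_Z(-\nu^*A)\otimes\cO_{Z_0}(jL_0)$ is globally generated, and so $jL'-\nu^*A$ is free along $S$. Since $\Psi$ misses $S$ and $\nu_*\cO_Z=\cO_P$, the same holds for $jL-A$.

\medskip
Step 2 gives $\tau\geq jm/(jk-1)>m/k\geq\tau$, a contradiction.
\end{proof}

\subsection{Vanishing results}

\begin{thm}\label{thm:local}
In the local setting, assume that $X$ is of klt type. Then $\pi_*\omega_Y=\omega_X$ and $H^1_\m(Y,\omega_Y)=0$.
\end{thm}

\begin{proof}
Let $\theta$ be a nonzero section of $\cO_X(mK_X)$, with $m>0$. The divisor $\divi_X\theta+m\Delta$ is effective and $\Q$--Cartier, so its pullback is effective. In the notation of \eqref{eq:klt}, this says that
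\begin{equation}\label{eq:pole}
\ord_F\theta\geq-ma_F\qquad\text{for every prime divisor }F\subset Y,
\end{equation}
where $\theta$ is viewed as a rational section of $\omega_Y^{\otimes m}$. For $m=1$ we get $\ord_F\theta>-1$, and hence $\pi_*\omega_Y=\omega_X$.

Let $U\subset Y$ be the complement of the closed fibre. As $d\geq2$ and $\pi$ is an isomorphism over the codimension one points of $X$, every section of $\omega_Y^{\otimes m}$ over $U$ is a section of $\cO_X(mK_X)$. In particular, the first map in the exact sequence
\begin{equation}\label{eq:support}
H^0(Y,\omega_Y)\to H^0(U,\omega_Y)\to H^1_\m(Y,\omega_Y)\to H^1(Y,\omega_Y)\to H^1(U,\omega_Y)
\end{equation}
is surjective. It remains to show that the last map is injective.

A class in its kernel is an extension $0\to\omega_Y\to V\to\cO_Y\to0$ that has a retraction $\rho\colon V|_U\to\omega_Y|_U$. We show that $\rho$ extends to $Y$. If it does not, then by normality it has a pole of some order $r\geq1$ along a prime divisor $F$. At the generic point of $F$, choose a generator $w$ of $\omega_Y$, a lift $v\in V$ of $1$, and an equation $g$ of $G$. Then $\rho(w)=w$ and $\rho(v)=fw$ with $\ord_Ff=-r$.

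For $m,k$ as in Proposition~\ref{prop:sym}, there is a global section of $\Sym^mV\otimes\cO_Y(-kG)\subseteq\Sym^mV$ of the form
\[
g^k\,(u_0v^m+u_1v^{m-1}w+\dots+u_mw^m),\qquad u_i\in\cO_{Y,F},\quad u_0\text{ a unit}.
\]
Its image under $\Sym^m\rho$ is
\[
\theta=g^k\,(u_0f^m+u_1f^{m-1}+\dots+u_m)\,w^m\in H^0(U,\omega_Y^{\otimes m}),
\]
and $\ord_F\theta=k\ord_Fg-mr$. So \eqref{eq:pole} gives
\[
1\leq r\leq a_F+\frac{k}{m}\ord_Fg.
\]
Since $a_F<1$, this is false for $m/k$ large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) Localize at a point of codimension $c\leq i+1$. If $c\leq i$, the fibres of $\pi$ have dimension less than $i$, so $H^i(Y,\cO_Y)=0$. If $c=i+1$, the Matlis dual of $H^i(Y,\cO_Y)$ is $H^1_\m(Y,\omega_Y)$ by \eqref{eq:duality}, and this vanishes by Theorem~\ref{thm:local}.

(2) Suppose that $R^1\pi_*\omega_Y\neq0$, and localize at a generic point of its support. Then $\dim X\geq2$. If $\dim X=2$, part (1) gives $R\pi_*\cO_Y=\cO_X$, so $R\pi_*\omega_Y=\omega_X$ by duality, a contradiction. Let $\dim X\geq3$. Since $\pi_*\omega_Y=\omega_X$ and $R^1\pi_*\omega_Y$ is supported at $\m$, the Leray spectral sequence gives
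\[
H^1(U,\omega_Y)=H^1(X\setminus\{\m\},\omega_X)=H^2_\m(\omega_X).
\]
This is zero because $\omega_X$ is a maximal Cohen--Macaulay module. By Theorem~\ref{thm:local} and \eqref{eq:support} we get $H^1(Y,\omega_Y)=0$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:three}]
By Theorem~\ref{thm:main}(1), $R^2\pi_*\cO_Y=0$, and the two--dimensional local rings of $X$ are rational, hence pseudo-rational. By \cite[Theorem 1.3]{IY}, one has $R^1\pi_*\cO_Y=0$ for a proper birational morphism with normal source whenever the target is locally quasi-unmixed, $S_3$, and pseudo-rational in codimension two. Thus $R\pi_*\cO_Y=\cO_X$. As $X$ is Cohen--Macaulay, dualizing gives $R\pi_*\omega_Y=\omega_X$.
\end{proof}

\begin{rem}\label{rem:gap}
We explain the gap in the proof of \cite[Theorem 3.2]{BKR}. That proof starts from a large exceptional divisor $\sum r_iF_i$ with $R^{d-1}\pi_*\cO_Y(-\sum r_iF_i)=0$, and lowers the coefficients to zero one unit at a time. To pass from $D=\sum n_iF_i$ to $D-F_j$, it requires that
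\[
n_j\geq1\qquad\text{and}\qquad-(K_Y+D)|_{F_j}\text{ is big},
\]
the second condition being needed when $\pi(F_j)$ is a point. The index $j$ is chosen to maximize $(n_i-a_{F_i})/r_i$. This gives bigness and $n_j>a_{F_j}$, but it allows $n_j=0$ when $a_{F_j}<0$.

In general no choice of indices meets both requirements. Take $X=\mathbb{A}^3$ over an algebraically closed field. Blow up the origin, and then the nine base points of a general pencil of cubics in the exceptional plane. Let $F_0$ be the strict transform of that plane and $F_1,\dots,F_9$ the other exceptional divisors. At the step where the coefficient of $F_0$ drops from $1$ to $0$, adjunction gives
\[
-(K_Y+D)|_{F_0}=-K_{F_0}-\sum_{i=1}^9n_iF_i|_{F_0},\qquad n_i\geq0.
\]
This is never big, since $-K_{F_0}$ is the class of a fibre of an elliptic fibration. The example obstructs only the method: the statement of \cite[Theorem 3.2]{BKR} is Theorem~\ref{thm:main}(1), so the results deduced from it there are unaffected.
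\end{rem}

\end{document}
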